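\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\title[Descent classes and split-pair arrangements]{Bijections for Entringer families:\\ descent classes and split-pair arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\pom}{pom}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\DU}{\mathcal{DU}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\ba}{\mathbf{a}}
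\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tb}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{abstract}
Gelineau, Shin and Zeng constructed a bijection from down-up permutations to binary increasing trees that sends the first entry to the leaf of the minimal path. We extend their theorem to the permutations with any prescribed descent set. The same construction matches the split-pair arrangements of Graham and Zang with Poupard's 0-2 increasing trees, which solves the open problem at the end of their paper. A weighted version of it interprets the doubloon polynomials of Foata and Han in these trees. We also give bijections that control the parent of the largest vertex, or the whole minimal path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

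Let $\Sym_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, and let $\DU_n$ be the subset of \emph{down-up} permutations, those with $\pi_1>\pi_2<\pi_3>\cdots$. By a theorem of Andr\'e \cite{And79}, they are counted by the \emph{Euler numbers}:
\[
\sum_{n\ge0}E_n\frac{x^n}{n!}=\tan x+\sec x.
\]
The \emph{Entringer number} $E_{n,k}$ is the size of $\DU_{n,k}=\{\pi\in\DU_n:\pi_1=k\}$, see \cite{Ent66}. An \emph{Entringer family} is an array of sets with these sizes.

Let $\BT_n$ be the set of \emph{binary increasing trees} on $[n]$. These are the unordered rooted trees in which each vertex has at most two children and is smaller than its children. The \emph{minimal path} of $T$ starts at the root and always moves to the smallest child. It ends at a leaf, denoted by $\Leaf(T)$. Poupard \cite{Pou82} showed that the sets $\BT_{n,k}=\{T\in\BT_n:\Leaf(T)=k\}$ form an Entringer family. Kuznetsov, Pak and Postnikov \cite{KPP94} asked for a direct explanation, and one was given in \cite{GSZ11}.

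\begin{thm}[Gelineau--Shin--Zeng]\label{thm:GSZ}
There is an explicit bijection $\Psi:\DU_n\to\BT_n$ with $\Leaf(\Psi(\pi))=\pi_1$.
\end{thm}

Since then, Foata and Han \cite{FH16} have found another bijection through Andr\'e permutations. Signed analogues are due to Shin and Zeng \cite{SZ21} and to Eu and Fu \cite{EF21}, and Lin, Wen and Yan \cite{LWY26} have treated Jacobi permutations. All these works concern families counted by the Euler numbers or their signed analogues.

Our first result removes the hypothesis that $\pi$ is down-up. The \emph{descent word} of $\pi\in\Sym_n$ is $u_1\cdots u_{n-1}$, where $u_i=\ba$ if $\pi_i<\pi_{i+1}$ and $u_i=\bb$ otherwise. Let $\Sym(u)$ be the set of permutations with descent word $u$. Put
\[
\lambda(\pi)=\begin{cases}\pi_1&\text{if $n=1$ or $\pi_1>\pi_2$,}\\ n+1-\pi_1&\text{if $\pi_1<\pi_2$.}\end{cases}
\]

The \emph{list} of a tree $T$ is the following ordering of its vertices with at most one child. A single vertex is its own list. If the root has one subtree, take the list of this subtree followed by the root. If it has two subtrees, concatenate their lists, starting with the subtree whose root is smaller. If the list is $v_0,v_1,\dots,v_m$, then $v_0=\Leaf(T)$, and we define
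\[
\type(T)=w_1\cdots w_m,\qquad w_j=\begin{cases}\bc&\text{if $v_j$ has one child,}\\ \bd&\text{if $v_j$ is a leaf.}\end{cases}
\]
A word $w$ in $\bc,\bd$ \emph{covers} $u$ if $u$ can be obtained from $w$ by replacing each $\bc$ with $\ba$ or $\bb$, and each $\bd$ with $\ba\bb$ or $\bb\ba$. For $u$ of length $n-1$, let $\BT(u)$ be the set of trees in $\BT_n$ whose type covers $u$.

\begin{thm}\label{thm:main}
For all $n\ge1$ there is an explicit map $\Phi:\Sym_n\to\BT_n$ such that
\[
\Leaf(\Phi(\pi))=\lambda(\pi)\qquad\text{for all }\pi\in\Sym_n,
\]
and such that $\Phi$ restricts to a bijection $\Sym(u)\to\BT(u)$ for every $u\in\{\ba,\bb\}^{n-1}$.
\end{thm}

Every type covers $u=\bb\ba\bb\ba\cdots$, so this case is the statement of Theorem~\ref{thm:GSZ}. The contribution of Theorem~\ref{thm:main} is the bijection rather than the count. The equality $\#\Sym(u)=\#\BT(u)$ is the classical description of the $\bc\bd$-index of the Boolean lattice \cite{FS73,Pur93}. Its refinement by $\Leaf$ is, in another language, the subject of a conjecture of Stanley \cite{Sta94} that Hetyei \cite{Het96} proved by recurrences.

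The trees of type $\bd^m$ are the \emph{0-2 trees} on $[2m+1]$, in which no vertex has exactly one child. Those with $\Leaf(T)=k$ are counted by the entry $t_{m,k}$ of Poupard's triangle \cite{Pou89}. A \emph{split-pair arrangement} is an ordering $\sigma_0\sigma_1\cdots\sigma_{2m+1}$ of $\{0,0,1,1,\dots,m,m\}$ with $\sigma_0=m$ and with exactly one $i+1$ between the two copies of each $i<m$. Its \emph{index} is the $k\ge1$ with $\sigma_k=m$. Graham and Zang \cite{GZ08} showed that $t_{m,k}$ of these arrangements have index $k$. Finding a bijective proof is the open problem of \cite[\S6.3]{GSZ11}, and we know of no earlier solution. We solve it inside a larger set $\SA_n$ of \emph{split arrangements}, in which a letter may also occur once. These arrangements, their types, and the weight $\wt$ below are defined in Section~\ref{s:new}.

\begin{thm}\label{thm:split}
For all $n\ge1$ there are explicit bijections $\Gamma,\widetilde\Gamma:\SA_n\to\BT_n$, both sending the index to $\Leaf$, such that
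\begin{itemize}
\item[(i)] $\Gamma$ preserves the type;
\item[(ii)] $\widetilde\Gamma$ preserves $\wt$ and sends the number of repeated letters to the number of leaves.
\end{itemize}
Each of them restricts to a bijection from the split-pair arrangements of index $k$ to the 0-2 trees with $\Leaf(T)=k$.
\end{thm}

Part (ii) gives a $q$-analogue of the theorem of Graham and Zang, in which $t_{m,k}$ is replaced by the doubloon polynomial of Foata and Han \cite{FH10}; see Corollary~\ref{cor:doubloon}.

Poupard \cite{Pou82} also studied $\pom(T)$, the parent of the largest vertex. Foata and Han \cite{FH16} showed that the joint distribution of $(\Leaf,\pom)$ on $\BT_n$ is their twin Seidel matrix $B_n$. Our third result carries both statistics to down-up permutations. The \emph{complement} $\overline{V}$ of a word $V$ with distinct letters replaces its $i$th smallest letter with its $i$th largest, for all $i$. For $n\ge2$, write $\pi=U\,n\,V$. Let $\mu(\pi)$ be the first letter of $\overline V$ if $V$ is not empty, and the last letter of $U$ otherwise.

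\begin{thm}\label{thm:pom}
For all $n\ge2$ there is an explicit bijection $\Omega:\DU_n\to\BT_n$ such that
\[
\Leaf(\Omega(\pi))=\pi_1\quad\text{and}\quad\pom(\Omega(\pi))=\mu(\pi).
\]
\end{thm}

As in \cite{GSZ11}, we pass through an intermediate model. Section~\ref{s:perm} encodes permutations by sequences of $2\times2$ tables. Section~\ref{s:tree} matches these sequences with trees and proves Theorem~\ref{thm:main}. Section~\ref{s:stat} proves Theorem~\ref{thm:pom} and a version of Theorem~\ref{thm:main} that describes the whole minimal path. Theorem~\ref{thm:split} is proved in Section~\ref{s:new}.

\section{The table coding $\psi$ of permutations}\label{s:perm}

A \emph{$\bd$-table} is a $2\times2$ array of nonnegative integers. A \emph{$\bc$-table} is such an array with its lower left cell blank. We put
\begin{align*}
\col\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}&=(\alpha+\gamma,\ \beta+\delta),&
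\row\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}&=(\alpha+\beta+1,\ \gamma+\delta+1),\\
\col\begin{pmatrix}\alpha&\beta\\\cdot&\delta\end{pmatrix}&=(\alpha,\ \beta+\delta),&
\row\begin{pmatrix}\alpha&\beta\\\cdot&\delta\end{pmatrix}&=(\alpha+\beta+1,\ \delta).
\end{align*}
Thus $\col$ gives the column sums, and $\row$ gives the row sums with $1$ added for each row that has no blank.

\begin{defn}
A \emph{code} is a possibly empty sequence $M=M_1\cdots M_m$ of tables with
\begin{equation}\label{eq:match}
\col(M_i)=\row(M_{i+1})\quad(1\le i<m),\qquad \col(M_m)=(0,0).
\end{equation}
Its \emph{type} is $w_1\cdots w_m$, where $M_i$ is a $w_i$-table. We write $\alpha_i,\beta_i,\gamma_i,\delta_i$ for the entries of $M_i$, and we put $(x_i,y_i)=\row(M_{i+1})$ for $0\le i<m$ and $(x_m,y_m)=(0,0)$. The \emph{size} of $M$ is $x_0+y_0+1$ and its \emph{index} is $x_0+1$. The set of codes of size $n$ is $\TC_n$.
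\end{defn}

If $r_i$ is the number of $\bd$-tables among $M_{i+1},\dots,M_m$, then \eqref{eq:match} gives
\begin{equation}\label{eq:deg}
x_i+y_i=m-i+r_i.
\end{equation}
Let $M'$ be a code of size $n-1$ and index $k'$. We can put a $\bc$-table in front of $M'$ to get a code of index $k\le n$ if and only if $k'<k$. This table is then unique, namely
\[
C_n(k,k')=\begin{pmatrix}k'-1&k-k'-1\\\cdot&n-k\end{pmatrix}.
\]

We define $\psi:\Sym_n\to\TC_n$ recursively, so that $\psi(\pi)$ has index $\lambda(\pi)$. Write $\st(V)$ for the permutation whose entries are in the same relative order as those of $V$. For $n=1$ the code is empty. If $\pi_1<\pi_2$, put $\psi(\pi)=\psi(\overline\pi)$; note that $\lambda(\overline\pi)=\lambda(\pi)$. Now let $k=\pi_1>\pi_2$.
\begin{itemize}
\item[(a)] If $n=2$ or $\pi_2>\pi_3$, let $\pi'=\st(\pi_2\cdots\pi_n)$ and $\psi(\pi)=C_n(k,\pi_2)\,\psi(\pi')$.
\item[(b)] If $\pi_2<\pi_3$, let
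\[
\tau=\st(\pi_3\cdots\pi_n),\quad t=\tau_1-1,\quad s=n-3-t,\quad e=\pi_1-\pi_2-1,\quad f=\pi_2-1.
\]
\begin{itemize}
\item[(b1)] If $e>s$, define $\pi'\in\Sym_{n-1}$ by $\pi'_1=n-1-e$ and $\st(\pi'_2\cdots\pi'_{n-1})=\tau$. Put $\psi(\pi)=C_n(k,e+1)\,\psi(\pi')$.
\item[(b2)] If $e\le s$, put $\psi(\pi)=D\,\psi(\tau)$, where $D=\tb{e}{f}{s-e}{t-f}$ if $\tau$ begins with an ascent, and $D=\tb{f}{e}{t-f}{s-e}$ otherwise.
\end{itemize}
\end{itemize}

\begin{ex}\label{ex:run}
For $\pi=5\,3\,4\,7\,2\,1\,6$ we have $\tau=3\,5\,2\,1\,4$ and $(t,s,e,f)=(2,2,1,2)$, so (b2) applies. It applies again to $\overline\tau=3\,1\,4\,5\,2$, and then to $2\,1\,3$. Hence
\[
\psi(\pi)=\tb1210\tb1001\tb0000 .
\]
\end{ex}

\begin{thm}\label{thm:psi}
For all $u\in\{\ba,\bb\}^{n-1}$ and $k\in[n]$, the map $\psi$ is a bijection from $\{\pi\in\Sym(u):\lambda(\pi)=k\}$ to the set of codes of index $k$ whose type covers $u$.
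\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Covering is invariant under the exchange of $\ba$ and $\bb$, so we may assume $u_1=\bb$. The codes in question are of two kinds:
\begin{itemize}
\item[(I)] $C_n(k,k')M'$, where $M'$ has index $k'<k$ and its type covers $u_2\cdots u_{n-1}$;
\item[(II)] only when $u_2=\ba$, the codes $DM''$, where $D$ is a $\bd$-table whose top row has sum $k-2$, and the type of $M''$ covers $u_3\cdots u_{n-1}$.
\end{itemize}
If $n=2$ or $u_2=\bb$, the map $\pi\mapsto\pi'$ in (a) is a bijection onto the permutations in $\Sym(u_2\cdots u_{n-1})$ with $\lambda(\pi')<k$, and $\lambda(\pi')=\pi_2$. By induction we obtain each code of kind (I) once.

Let $u_2=\ba$, and fix $\tau\in\Sym(u_3\cdots u_{n-1})$. Exactly $f$ of the entries $\pi_3,\dots,\pi_n$ are smaller than $\pi_2$, so $\pi_2<\pi_3$ means $f\le t$. The permutations $\pi$ with this $\tau$ therefore correspond to the pairs $(e,f)$ with
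\[
e\ge0,\qquad 0\le f\le t,\qquad e+f=k-2 .
\]

If $e>s$, the bound $f\le t$ follows from $k\le n$. So in case (b1) the number $e+1$ runs through $s+2,\dots,k-1$. On the other hand, a permutation $\pi'\in\Sym_{n-1}$ with $\st(\pi'_2\cdots\pi'_{n-1})=\tau$ begins with an ascent if and only if $\pi'_1\le t+1$, that is, $n-\pi'_1\ge s+2$. In that case $\lambda(\pi')=n-\pi'_1$. Hence, as $\tau$ varies, (b1) produces once each $\pi'\in\Sym(u_2\cdots u_{n-1})$ with $\lambda(\pi')<k$, and $\lambda(\pi')=e+1$. This gives each code of kind (I) once.

The pairs with $e\le s$ are exactly the top rows of the $\bd$-tables with column sums $(s,t)$ and top row sum $k-2$. By induction, the pair $(x_0,y_0)$ of $\psi(\tau)$ is $(s,t)$ if $\tau$ begins with an ascent, and $(t,s)$ otherwise. So (b2) gives each code of kind (II) once.
\end{proof}

\begin{rmk}
The closest earlier model is that of Fan and He \cite{FaH15}. They describe the $\bc\bd$-index of the Boolean lattice by sequences of pairs of integers coming from Bruhat paths, and they find both Entringer's and Poupard's numbers in it.
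\end{rmk}

\section{The table coding of binary trees}\label{s:tree}

\subsection{The growth of a code}

A tree whose type has $m$ letters can receive a new largest vertex in $m+1$ ways. We show that codes grow in the same manner.

We \emph{mark} one cell in each table of a code. The marked cell is in the first column of a $\bd$-table and in the second column of a $\bc$-table. In $M_1$ it is in the second row. For $i>1$, its row number in $M_i$ is the column number of the marked cell of $M_{i-1}$. So the marked entry of $M_i$ is as follows:
\[
\begin{array}{c|cc}
&w_i=\bc&w_i=\bd\\\hline
i=1\text{ or }w_{i-1}=\bc&\delta_i&\gamma_i\\
w_{i-1}=\bd&\beta_i&\alpha_i
\end{array}
\]
We use two operations.
\begin{itemize}
\item To \emph{raise} $M_1,\dots,M_i$ is to add $1$ to their marked entries. For $i\ge1$, this preserves the equations \eqref{eq:match} between these tables, fixes $x_0$, and adds $1$ to $y_0$ and to the sum of the marked column of $M_i$. To \emph{lower} them is the inverse operation.
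\item To \emph{flip at $i$} is to exchange the columns of $M_i$ and the rows of $M_{i+1}$. This preserves \eqref{eq:match} and $(x_0,y_0)$, although it may move a blank cell. Flips are commuting involutions.
\end{itemize}

For $M=M_1\cdots M_m\in\TC_{n-1}$ and $0\le j\le m$, we define $\iota_j(M)$ as follows.
\begin{itemize}
\item[(i)] If $j=0$, put $\tb{x_0}{y_0}{\cdot}{0}$ in front of $M$.
\item[(ii)] If $w_j=\bd$, insert $\tb{x_j}{0}{\cdot}{y_j}$ after $M_j$, and raise $M_1,\dots,M_j$.
\item[(iii)] If $w_j=\bc$, let $h\in[j]$ be minimal such that $M_h,\dots,M_{j-1}$ are all $\bd$-tables. Flip at $h,\dots,j-1$, write $0$ in the blank cell of $M_j$, and raise $M_1,\dots,M_{j-1}$.
\end{itemize}

\begin{prop}\label{prop:grow}
For $n\ge2$, the map $(M,j)\mapsto\iota_j(M)$ is a bijection from the pairs above onto $\TC_n$. In the three cases, the type changes by putting $\bc$ in front, by replacing $w_j=\bd$ with $\bd\bc$, and by replacing $w_j=\bc$ with $\bd$, respectively. The index becomes $n$ if $j=0$, and is unchanged otherwise.
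\end{prop}

\begin{proof}
In case (i) we clearly get a code of size $n$ and index $n$. In case (ii), the new table has $\col=(x_j,y_j)$ and $\row=(x_j+1,y_j)$, and raising adds $1$ to the first column of $M_j$. In case (iii), the blank lies after the flips in the lower left cell if $h=j$, and in the upper left cell if $h<j$. Either way this is the marked cell for the new type. Filling it adds $1$ to the corresponding component of $\row(M_j)$. If $j>1$, raising restores \eqref{eq:match}; if $j=1$, that component is $y_0$. So in cases (ii) and (iii) we get a code with the same $x_0$ and with $y_0$ increased by $1$. The changes of type are as stated.

In all three cases, the zero that we have written is the \emph{first marked zero} of the new code. This determines the inverse. Let $N\in\TC_n$. All entries of its last table are zero, so there is a first table $N_i$ whose marked entry is zero. The tables before it can be lowered.
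\begin{itemize}
\item If $i=1$ and $N_1$ is a $\bc$-table, deleting $N_1$ undoes (i).
\item Let $i>1$ and let $N_i$ be a $\bc$-table. If $N_{i-1}$ were a $\bc$-table, its marked entry would lie in a column with sum $\delta_i=0$, against the choice of $i$. So $N_{i-1}$ is a $\bd$-table and $\beta_i=0$. Deleting $N_i$ and lowering $N_1,\dots,N_{i-1}$ undoes (ii), with $j=i-1$.
\item If $N_i$ is a $\bd$-table, erase its marked entry, lower $N_1,\dots,N_{i-1}$, and flip at $h,\dots,i-1$, where $N_h,\dots,N_{i-1}$ is the maximal run of $\bd$-tables just before $N_i$. This undoes (iii), with $j=i$.
\end{itemize}
The computations of the first paragraph, read backwards, show that the result is a code in each case. Hence $N$ has exactly one preimage.
\end{proof}

\subsection{The bijection $\varphi:\TC_n\to\BT_n$}

The empty code is sent to the tree with one vertex. If $M\in\TC_{n-1}$ and $\varphi(M)$ has list $v_0,\dots,v_m$, then $\varphi(\iota_j(M))$ is obtained from $\varphi(M)$ by attaching $n$ to $v_j$.

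\begin{thm}\label{thm:phi}
The map $\varphi:\TC_n\to\BT_n$ is a bijection. It preserves the type and sends the index to $\Leaf$.
\end{thm}

\begin{proof}
Each tree in $\BT_n$ arises in exactly one way by attaching $n$ to a vertex $v_j$ in the list of a tree in $\BT_{n-1}$. If $v_j$ is a leaf, then $n$ enters the list just before $v_j$, and $v_j$ now has one child. This puts $\bc$ in front of the type if $j=0$, and replaces $w_j=\bd$ with $\bd\bc$ otherwise. If $v_j$ has one child, then $n$ takes its place in the list, so $w_j=\bc$ becomes $\bd$. The minimal path is extended by $n$ if $j=0$, and is unchanged otherwise. These are the rules of Proposition~\ref{prop:grow}, so the theorem follows by induction.
\end{proof}

By Theorems~\ref{thm:psi} and~\ref{thm:phi}, the map $\Phi=\varphi\circ\psi$ satisfies Theorem~\ref{thm:main}.

\begin{ex}
We undo the insertions for the code of Example~\ref{ex:run}. Marked entries are bold, and each arrow shows the value of $j$:
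\begin{align*}
\tb12{\mathbf1}0\tb{\mathbf1}001\tb{\mathbf0}000
&\xrightarrow{3}\tb21{\mathbf0}0\tb{\mathbf1}000\tb0{\mathbf0}\cdot0
\xrightarrow{1}\tb21\cdot{\mathbf0}\tb10{\mathbf0}0\tb0{\mathbf0}\cdot0\\
&\xrightarrow{0}\tb10{\mathbf0}0\tb0{\mathbf0}\cdot0
\xrightarrow{1}\tb10\cdot{\mathbf0}\tb00\cdot{\mathbf0}
\xrightarrow{0}\tb00\cdot{\mathbf0}\xrightarrow{0}\emptyset .
\end{align*}
So the vertices $2,\dots,7$ are attached at positions $0,0,1,0,1,3$ of the successive lists. Writing the subtrees of a vertex in parentheses, we get
\[
\Phi(5\,3\,4\,7\,2\,1\,6)=1(2(3(5,6),4),7).
\]
\end{ex}

\begin{rmk}
Up to reversal, the rule $\bc\mapsto\bd$, $\bd\mapsto\bd\bc$ is the derivation of Ehrenborg and Readdy \cite{ER98}. Codes are integer flows of the kind that appear in the Postnikov--Stanley formula for the volume of a flow polytope (see \cite{MM19}). Proposition~\ref{prop:grow} was suggested by cutting that polytope into pyramids with a common apex.
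\end{rmk}

\section{Poupard's other statistics}\label{s:stat}

In this section, maps defined on $[n]$ are extended to other sets of labels by increasing relabelling.

\subsection{The parent of the largest vertex}

We follow the recursion of \cite{GSZ11}, with two changes. The case $\pi_1=n$ is treated by complementation, and two subtrees are compared by their largest labels instead of their smallest ones. Subtrees may be empty, and $\max\emptyset=0$.

Suppose that $j<k-1$ and that $A,B$ are trees whose labels exceed $k$. To \emph{graft $(A,B)$ at $j$} is to replace everything that descends from $j$ as follows: $j$ gets the child $k-1$ and the subtree $A$, and $k-1$ gets the leaf $k$ and the subtree $B$.

Let $\Omega(1)$ be the tree with one vertex. For $\pi\in\DU_{n,k}$ with $2\le k\le n$, we define $\Omega(\pi)$ by induction on $n$, and then on $k$.
\begin{itemize}
\item[(a)] If $\pi=n\,V$, attach $n$ to the leaf of the minimal path of $\Omega(\overline V)$.
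\item[(b)] If $k<n$ and $\pi_2<k-1$, obtain $\pi'$ from $\pi$ by exchanging the values $k-1$ and $k$. Let $T'=\Omega(\pi')$.
\begin{itemize}
\item[(b1)] If $k-1$ and $k$ are not siblings in $T'$, exchange these two labels.
\item[(b2)] If they have the same parent $j$, call the subtrees of $k$ $A$ and $B$, with $\max A\le\max B$. Graft $(A,B)$ at $j$.
\end{itemize}
\item[(c)] If $k<n$ and $\pi_2=k-1$, let $\pi'=\pi_3\cdots\pi_n$ and $T'=\Omega(\pi')$. If $k=2$, take a new root $1$ and attach $2$ and $T'$ to it. If $k>2$, let $j$ be the last vertex smaller than $k$ on the minimal path of $T'$. Call its subtrees $A$ and $B$, with $\max A>\max B$, and graft $(A,B)$ at $j$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:pom}]
We show by induction that $\Omega$ is a bijection $\DU_{n,k}\to\BT_{n,k}$ that sends $\mu$ to $\pom$. For $k=1<n$ both sets are empty. For $k=n$, the map $nV\mapsto\overline V$ is a bijection onto $\DU_{n-1}$. The trees in $\BT_{n,n}$ are those of $\BT_{n-1}$ with $n$ attached at the end of the minimal path. So (a) is bijective, and the parent of $n$ is the first letter of $\overline V$.

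Let $2\le k<n$. In case (b), $\pi'$ runs through $\DU_{n,k-1}$, so $T'$ runs through $\BT_{n,k-1}$. In case (c), $T'$ runs through the trees on $[n]\setminus\{k-1,k\}$ with $\Leaf(T')>k$. For $k=2$ only (c) occurs, and it gives each tree of $\BT_{n,2}$ once.

Let $k>2$ and $T\in\BT_{n,k}$. The vertex $k-1$ is not a sibling of $k$, because $k$ is on the minimal path. If it is not the parent of $k$ either, exchanging $k-1$ and $k$ changes no comparison between a parent and a child, or between siblings. So (b1) gives each such $T$ once. If $k-1$ is the parent of $k$, then $T$ has a unique pair $(A,B)$ grafted at the parent $j$ of $k-1$. When $\max A\le\max B$, we invert (b2) by giving $j$ the children $k-1,k$ and attaching $A,B$ to $k$. When $\max A>\max B$, we invert (c) by deleting $k-1,k$ and attaching $B$ to $j$. In this last case $A$ is not empty, so the minimal path goes on from $j$ to a vertex larger than $k$, as required. Thus $\Omega$ is bijective.

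It remains to follow the parent of $n$. In case (b), the words $\pi_2\cdots\pi_n$ and $\pi'_2\cdots\pi'_n$ have the same relative order. So $\mu(\pi)$ is the image of $\mu(\pi')$ under the transposition $(k-1,k)$. The same rule clearly holds for $\pom$ in (b1). It also holds in (b2): if $n$ is a child of $k$ in $T'$, then $B=\{n\}$ and $n$ becomes a child of $k-1$; otherwise its parent is unchanged and is neither $k-1$ nor $k$.

In case (c) with $n=3$, we have $\pi=2\,1\,3$ and $\mu=\pom=1$. With $n>3$, we have $\mu(\pi)=\mu(\pi')$. The only vertex of $T'$ that gets a new parent is the root of $T'$ if $k=2$, and the root of $B$ if $k>2$. Neither of them is $n$.
\end{proof}

\subsection{The whole minimal path}

Poupard \cite{Pou97} showed that $n+1-(\pi_1-\pi_2)$ has the same distribution on $\DU_n$ as $\pi_1$. The difference $|\pi_1-\pi_2|$ is the smallest element of the set of \emph{ranges}
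\[
\operatorname{Ran}(\pi)=\{\max(\pi_1,\dots,\pi_i)-\min(\pi_1,\dots,\pi_i):2\le i\le n\}.
\]
We show that the whole set corresponds to the minimal path. The factorization that we use is the one behind the min-max trees of Hetyei and Reiner \cite{HR98}.

For $n\ge2$, write $\pi=\pi_1\,z_1V_1\cdots z_rV_r$, where $z_1=\pi_2,\,z_2,\dots,z_r$ are the left-to-right maxima and minima other than $\pi_1$. Let $J_i$ be the smallest interval of integers that contains $\pi_1,z_1,\dots,z_i$, so that
\[
\{\pi_1\}=J_0\subset J_1\subset\dots\subset J_r=[n].
\]
List the elements of $J_1\setminus J_0$, then those of $J_2\setminus J_1$, and so on, each time by increasing distance from $\pi_1$. Give them the labels $n,n-1,\dots,2$ in this order. The label of $z_i$ is $a_i=n+2-|J_i|$, and an element other than $\pi_1$ lies in $J_i$ if and only if its label is at least $a_i$.

The tree $\Theta(\pi)$ consists of the path $1=a_{r+1},a_r,\dots,a_1$ and, for each nonempty $V_i$, a second subtree $R_i$ of $a_{i+1}$. This subtree is $\Theta(\st(V_i))$, relabelled increasingly by the labels of the letters of $V_i$. For $n=1$, the tree has one vertex.

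\begin{thm}\label{thm:path}
For every $u\in\{\ba,\bb\}^{n-1}$, the map $\Theta$ is a bijection $\Sym(u)\to\BT(u)$. The vertices of the minimal path of $\Theta(\pi)$ are $1$ and the numbers $n+1-x$ with $x\in\operatorname{Ran}(\pi)$.
\end{thm}

\begin{proof}
The letters of $V_i$ lie in $J_i$, so the labels in $R_i$ exceed $a_i$. Hence the tree is increasing and has the stated minimal path. Its type is a product of $r$ factors, the $i$th being $\bc$ if $V_i$ is empty and $\bd\type(R_i)$ otherwise. In the second case $z_i$ is a peak or a valley of $\pi$. By induction, the type covers $u$.

Conversely, let $T\in\BT(u)$. Its minimal path gives the numbers $a_i$, the sizes $|J_i|$ and the subtrees $R_i$. The factorization of its type cuts $u$ into $r$ factors. The first letter of the $i$th factor tells us whether $z_i$ is the largest element of $J_i$ (letter $\ba$) or the smallest (letter $\bb$). Starting from $J_r=[n]$, we recover all $J_i$, all $z_i$, $\pi_1$ and the labelling. The labels of $R_i$ give the set of letters of $V_i$. By induction, $R_i$ and the $i$th factor without its first two letters give their order. Since the labels of $R_i$ exceed $a_i$, these letters lie strictly between the ends of $J_i$. So the resulting word has the prescribed factorization and descent word $u$, and it is the only preimage of $T$ in $\Sym(u)$.
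\end{proof}

\begin{rmk}
The involution $\theta$ of \cite[\S4.2]{GSZ11} extends to every class $\Sym(u)$. If $\pi_1>\pi_2$, it replaces the first entry with $n+1-\pi_1+\pi_2$ and keeps the relative order of the others; otherwise we conjugate by complementation. Then $\Leaf(\Theta(\theta(\pi)))=\lambda(\pi)$. So $\Theta\circ\theta$ is a second map satisfying Theorem~\ref{thm:main}, and for this map the whole minimal path is known.
\end{rmk}

\section{A new Entringer family}\label{s:new}

\subsection{Interpretation in split arrangements}

\begin{defn}
Let $\sigma=\sigma_0\sigma_1\cdots\sigma_n$ be a word on $\{0,\dots,m\}$ in which every letter occurs once or twice, and in which $\sigma_0=\sigma_k=m$ for some $k\ge1$. Write $\sigma$ clockwise on a circle; all arcs will be open and clockwise. Let $I_m$ be the arc from $\sigma_0$ to $\sigma_k$. We call $\sigma$ a \emph{split arrangement} of \emph{index} $k$ if, for $i=m-1,\dots,0$ in turn, exactly one copy of $i$ lies in $I_{i+1}$. Here the next arc $I_i$ ends at this copy. It starts at the other copy of $i$ if there is one, and at the starting point of $I_{i+1}$ otherwise.

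The \emph{type} of $\sigma$ is $w_1\cdots w_m$, where $w_j=\bd$ if $m-j$ is repeated and $w_j=\bc$ otherwise. The set of split arrangements of length $n+1$, with any $m$, is $\SA_n$.
\end{defn}

If all letters are repeated, the condition says that the chord joining the copies of $i$ crosses the chord joining the copies of $i+1$. So the split arrangements of type $\bd^m$ are exactly the split-pair arrangements.

Define $\chi(\sigma)=M_1\cdots M_m$ as follows. For $i=m-j$, the entries of $M_j$ count the occurrences of letters smaller than $i$ in the four regions
\[
\begin{pmatrix}I_{i+1}\cap I_i&I_{i+1}\setminus I_i\\ I_i\setminus I_{i+1}&\text{outside }I_{i+1}\cup I_i\end{pmatrix}.
\]
If $i$ occurs once, then $I_i\subset I_{i+1}$, and the lower left cell is left blank. For instance, the code of Example~\ref{ex:run} is $\chi(3\,1\,2\,0\,1\,3\,2\,0)$.

\begin{thm}\label{thm:chi}
The map $\chi:\SA_n\to\TC_n$ is a bijection that preserves the type and the index.
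\end{thm}

\begin{proof}
We use induction on $m$. The word $0\,0$ corresponds to the empty code. Let $m\ge1$. If $m-1$ is repeated, delete both copies of $m$. Otherwise delete $\sigma_k$ and change $\sigma_0$ to $m-1$. Reading the circle from the starting point of $I_{m-1}$ gives a split arrangement $\sigma'$, whose arcs $I_{m-1},\dots,I_0$ have the same ends as before. Hence $\chi(\sigma')=M_2\cdots M_m$.

The column sums of $M_1$ count the letters smaller than $m-1$ inside and outside $I_{m-1}$. By induction they form the pair $(x_0,y_0)$ of $\chi(\sigma')$. One copy of $m-1$ lies in $I_m$, and the other, if there is one, lies outside. So $\row(M_1)=(k-1,n-k)$, and $\chi(\sigma)$ is a code of size $n$ and index $k$.

Conversely, take $\sigma'$ and any table $M_1$ with these column sums. The end of $I_m$ must be inserted after the end of $I_{m-1}$, with $\beta_1$ letters between them. For a $\bd$-table, the start of $I_m$ must be inserted before the end of $I_{m-1}$, with $\alpha_1$ letters between them. For a $\bc$-table, the start of $I_{m-1}$ must be renamed $m$. By the column sums, the inserted end lies outside $I_{m-1}$ and the inserted start lies inside. So exactly one $\sigma$ gives $\sigma'$ and $M_1$.
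\end{proof}

The map $\Gamma=\varphi\circ\chi$ proves Theorem~\ref{thm:split}(i). Its restriction to type $\bd^m$ solves the problem of \cite{GSZ11}.

\begin{cor}
The split arrangements in $\SA_n$, sorted by index, form an Entringer family. Moreover, $\chi^{-1}\circ\psi$ matches the split-pair arrangements of index $k$ with the permutations $\pi\in\DU_{2m+1,k}$ such that, for all odd $i<2m+1$,
\[
\#\{j>i+1:\pi_{i+1}<\pi_j<\pi_i\}\le\#\{j>i+2:\pi_j>\pi_{i+2}\}.
\]
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:psi} and~\ref{thm:chi} with $u=\bb\ba\bb\ba\cdots$. The inequalities say that case (b2) of the definition of $\psi$ occurs at every step.
\end{proof}

A model for $t_{m,k}$ in down-up permutations was also asked for in \cite{GSZ11}. Fu \cite{Fu26} has recently given a different one, in alternating Andr\'e permutations.

\subsection{Interpretation of the doubloon polynomials}

For $\sigma\in\SA_n$, let $b_i$ be the number of occurrences of letters smaller than $i$ in $I_{i+1}\setminus I_i$. The \emph{weight} of $\sigma$ is
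\[
\wt(\sigma)=\sum_{i<m,\ i\text{ repeated}}(i-b_i).
\]
For $T\in\BT_n$ and $2\le i\le n$, consider the parent $v$ of $i$ in the list of the tree induced on $[i-1]$. If $v$ is a leaf of that tree, count the leaves before $v$. Otherwise count the vertices with one child after $v$. The \emph{weight} $\wt(T)$ is the sum of these counts. Ding, Wang and Yan \cite{DWY26} use a major index on trees that is defined by a similar recursion.

For a code $M_1\cdots M_m$, put
\[
(\omega_i,\omega'_i)=\begin{cases}(0,\ r_i-\beta_i)&\text{if }w_i=\bc,\\ (m-i-\beta_i,\ \gamma_i)&\text{if }w_i=\bd.\end{cases}
\]
Let $\wt(M)=\omega_1+\dots+\omega_m$, so that $\wt(\chi(\sigma))=\wt(\sigma)$. Let $\wt_h(M)$ be the same sum with $\omega_h$ replaced by $\omega'_h$. Since $\omega_m=\omega'_m=0$, we have $\wt_m=\wt$.

\begin{prop}\label{prop:wt}
We have $\wt(\iota_0(M))=\wt(M)$. If $M_j$ is the $\ell$th $\bd$-table, then $\wt(\iota_j(M))=\wt(M)+\ell$. If $M_j$ is a $\bc$-table and $h$ is as in case \textup{(iii)} of the definition of $\iota_j$, then
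\[
\wt(\iota_j(M))=\wt_h(M)+(m-j-r_j).
\]
The last term is the number of $\bc$-tables after $M_j$.
\end{prop}

\begin{proof}
Raising never changes the upper right entry of a $\bd$-table. Inserting a $\bc$-table adds $1$ to $\omega_i$ for each $\bd$-table before it. This proves the first two claims.

If $h=j$, the new $\bd$-table contributes $m-j-\beta_j=\omega'_j+(m-j-r_j)$. If $h<j$, the flips bring $\alpha_h,\gamma_{h+1},\dots,\gamma_{j-1},\delta_j$ into the upper right cells of the tables $h,\dots,j$. Therefore
\[
\wt(\iota_j(M))-\wt_h(M)=(m-h)+(m-j)-(\alpha_h+\gamma_h)+\sum_{h<i<j}(\beta_i-\gamma_i)-\delta_j .
\]
Now $\alpha_h+\gamma_h=x_h$, $\beta_i-\gamma_i=x_{i-1}-x_i-1$ and $\delta_j=y_{j-1}$. So the difference is $2(m-j)+1-x_{j-1}-y_{j-1}$, which equals $m-j-r_j$ by \eqref{eq:deg}.
\end{proof}

These are the rules for the weight of a tree, except that $\wt_h$ appears in place of $\wt$. We correct this by local moves.

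\begin{prop}\label{prop:move}
For $1\le h<m$ there is an explicit permutation $\rho_h$ of the codes with $m$ tables that changes only $M_h$ and $M_{h+1}$, fixes $\row(M_h)$ and $\col(M_{h+1})$, and satisfies $\wt_h(\rho_h(M))=\wt_{h+1}(M)$.
\end{prop}

\begin{proof}
Fix the other tables, $\row(M_h)=(X,Y)$ and $\col(M_{h+1})=(x,y)$. By \eqref{eq:deg}, this fixes the number of $\bd$-tables in the pair $(M_h,M_{h+1})$. Put $l=m-h-1$ and $r=r_{h+1}$, so that $x+y=l+r$. We need a permutation of the possible pairs that turns
\[
W=\omega_h+\omega'_{h+1}\qquad\text{into}\qquad W'=\omega'_h+\omega_{h+1}.
\]

\emph{Two $\bc$-tables.} The pair is determined by $\beta_h$ and $\beta_{h+1}$, which are any nonnegative integers with sum $y-Y$. Since $W=r-\beta_{h+1}$ and $W'=r-\beta_h$, we exchange these two numbers.

\emph{Two $\bd$-tables.} We flip at $h$. In terms of the old entries, the old $W$ is $l+1-\beta_h+\gamma_{h+1}$ and the new $W'$ is $\delta_h+l-\delta_{h+1}$. They are equal because $\beta_h+\delta_h=\gamma_{h+1}+\delta_{h+1}+1$.

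\emph{One table of each kind.} Here $X+Y=x+y+3$. The pair is determined by its order and its $\bd$-table $D=\tb\alpha\beta\gamma\delta$.
\begin{itemize}
\item In the order $\bc\bd$, $D$ is any table with $\col(D)=(x,y)$ and $\alpha+\beta\le X-2$. The upper right entry of the $\bc$-table is $X-2-\alpha-\beta$.
\item In the order $\bd\bc$, $D$ is any table with $\row(D)=(X,Y)$ and $\beta+\delta\le y$. The upper right entry of the $\bc$-table is $y-\beta-\delta$.
\end{itemize}
This gives the following values and ranges. In each line, $z$ and $\beta$ determine $D$.
\[
\begin{array}{c|l|l|l}
\text{order}&\multicolumn{1}{c|}{z}&\text{range of }z&\text{range of }\beta\\\hline
\bc\bd&W=\gamma&0\le z\le x&0\le\beta\le\min(y,\ z+y+1-Y)\\
\bd\bc&W=x+1+\delta&x<z\le x+Y&0\le\beta\le\min(X-1,\ x+y+1-z)\\\hline
\bd\bc&W'=\gamma&0\le z<Y&0\le\beta\le\min(X-1,\ z+y+1-Y)\\
\bc\bd&W'=Y+\alpha&Y\le z\le x+Y&0\le\beta\le\min(y,\ x+y+1-z)
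\end{array}
\]
In all four lines the upper bound for $\beta$ equals
\[
y+\min(0,z+1-Y)+\min(0,x+1-z).
\]
So $(W,\beta)$ and $(W',\beta)$ are two bijections from the possible pairs onto the same set. We send a pair with $(W,\beta)=(z,b)$ to the pair with $(W',\beta)=(z,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(ii)}]
Let $M\in\TC_{n-1}$ have at least $\ell\ge1$ $\bc$-tables. Let $h$ be the position just after its $(\ell-1)$th $\bc$-table, with $h=1$ if $\ell=1$. Put
\[
\kappa_\ell(M)=\rho_h\circ\rho_{h+1}\circ\dots\circ\rho_{m-1}(M).
\]
This does not change the index, the number of tables of each kind, or the first $h-1$ tables. In particular it does not change $h$. So $\kappa_\ell$ permutes the codes in $\TC_{n-1}$ with at least $\ell$ $\bc$-tables, and $\wt_h(\kappa_\ell(M))=\wt(M)$.

We define $\widetilde\varphi:\TC_n\to\BT_n$ recursively, starting from the empty code and the tree with one vertex. For $M\in\TC_{n-1}$ and $T=\widetilde\varphi(M)$, we match
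\begin{itemize}
\item $\iota_0(M)$ with the tree obtained by attaching $n$ to the first leaf in the list of $T$;
\item $\iota_j(M)$, where $M_j$ is the $\ell$th $\bd$-table, with the tree obtained by attaching $n$ to the $(\ell+1)$th leaf;
\item $\iota_j(\kappa_\ell(M))$, where $j$ is the position of the $\ell$th $\bc$-table of $\kappa_\ell(M)$, with the tree obtained by attaching $n$ to the $\ell$th vertex with one child.
\end{itemize}
By Proposition~\ref{prop:grow}, each code in $\TC_n$ occurs exactly once. Assume by induction that $\widetilde\varphi$ is bijective for $n-1$, that $T$ has as many vertices with one child as $M$ has $\bc$-tables, and that it has one more leaf than $M$ has $\bd$-tables. Then each tree in $\BT_n$ also occurs exactly once. As in Theorem~\ref{thm:phi}, these two relations persist, and the index is sent to $\Leaf$.

In the third case, the number $h$ used for $\kappa_\ell$ is also the one used for $\iota_j$. So by Proposition~\ref{prop:wt}, the weight increases by the same amount on both sides in all three cases. We take $\widetilde\Gamma=\widetilde\varphi\circ\chi$.
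\end{proof}

The \emph{doubloon polynomials} $d_{m,k}(q)$ of Foata and Han \cite{FH10} can be defined by $d_{0,1}(q)=1$ and
\begin{equation}\label{eq:doub}
d_{m,k}(q)=\sum_{i=1}^{2m-1}\frac{q^{\max(0,\,i+1-k)}-q^{\min(i,\,2m+1-k)}}{1-q}\,d_{m-1,i}(q)\qquad(2\le k\le2m),
\end{equation}
all other values being zero.

\begin{cor}\label{cor:doubloon}
We have
\[
d_{m,k}(q)=\sum_\sigma q^{\wt(\sigma)}=\sum_Tq^{\wt(T)},
\]
where $\sigma$ runs through the split-pair arrangements in $\SA_{2m+1}$ of index $k$, and $T$ through the 0-2 trees in $\BT_{2m+1,k}$.
\end{cor}

\begin{proof}
The second equality is given by $\widetilde\Gamma$. A $\bd$-table with $\col=(i-1,2m-1-i)$ and $\row=(k-1,2m+1-k)$ is determined by its entry $\gamma$, subject to $\max(0,i+1-k)\le\gamma<\min(i,2m+1-k)$. By \eqref{eq:doub}, $d_{m,k}(q)$ therefore counts the codes of type $\bd^m$ and index $k$ by $\gamma_1+\dots+\gamma_m$.

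Flip such a code at all odd $i<m$. In terms of the old entries, the new value of $\omega_i+\omega_{i+1}$ is
\[
2(m-i)-1-\alpha_i-\delta_{i+1}=x_i+y_i-1-\alpha_i-\delta_{i+1}=\gamma_i+\gamma_{i+1}.
\]
Also $\omega_m=\gamma_m=0$. So this involution turns $\gamma_1+\dots+\gamma_m$ into $\wt$.
\end{proof}

\section{Concluding remarks}

\subsection{List of the bijections}

The maps $\psi$, $\varphi$ and $\chi$ give
\[
\Sym_n\xrightarrow{\ \psi\ }\TC_n\xrightarrow{\ \varphi\ }\BT_n,\qquad \SA_n\xrightarrow{\ \chi\ }\TC_n .
\]
Here $\varphi$ and $\chi$ are bijections that preserve the type, and $\psi$ is injective on each descent class. All three carry the Entringer statistic $k$. The map $\widetilde\varphi$ preserves the weight in place of the order of the letters of the type. The maps $\Omega$ and $\Theta$ go directly from permutations to trees, and they control the parent of $n$ and the minimal path, respectively.

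\subsection{Illustration for $n=4$}

Each column of Table~\ref{tab:4} shows a down-up permutation and the objects that correspond to it.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.7}
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
k&2&3&3&4&4\\\hline
\pi&2143&3241&3142&4231&4132\\\hline
\psi(\pi)&\tb0010\tb00\cdot0&\tb1000\tb00\cdot0&\tb10\cdot1\tb0000&\tb11\cdot0\tb0000&\tb20\cdot0\tb10\cdot0\tb00\cdot0\\\hline
\text{type}&\bd\bc&\bd\bc&\bc\bd&\bc\bd&\bc\bc\bc\\\hline
\chi^{-1}(\psi(\pi))&21210&20121&20120&20102&30123\\\hline
\Phi(\pi)&1(2,3(4))&1(2(3,4))&1(2(3),4)&1(2(4),3)&1(2(3(4)))\\\hline
\mu(\pi)&3&1&2&2&3\\\hline
\Omega(\pi)&1(2,3(4))&1(2(3),4)&1(2(3,4))&1(2(4),3)&1(2(3(4)))\\\hline
\end{array}
\]
\caption{The correspondences on $\DU_4$}\label{tab:4}
\end{table}

\subsection{An open problem}

Theorems~\ref{thm:main} and~\ref{thm:pom} cannot be merged as they stand: in general no bijection $\Sym(u)\to\BT(u)$ sends $\mu$ to $\pom$. Indeed, $\pi=3\,1\,4\,5\,6\,2$ has $\mu(\pi)=2$, and its descent word $\bb\ba\ba\ba\bb$ is covered only by $\bc^5$, $\bd\bc^3$, $\bc^3\bd$ and $\bd\bc\bd$. Now let $T\in\BT_6$ have $\pom(T)=2$. If $6$ is the only child of $2$, the type of $T$ begins with $\bc\bd$. Otherwise it ends with $\bd\bc$ or contains $\bd\bd$. So it is none of these four words.

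Is there a simple statistic on $\Sym_n$, equal to $\mu$ on $\DU_n$, whose joint distribution with $\lambda$ on each $\Sym(u)$ is that of $\pom$ with $\Leaf$ on $\BT(u)$?

\end{document}
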